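\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\dd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\cS}{\mathbf S}
\newcommand{\cT}{\mathbf T}
\newcommand{\cB}{\mathbf B}
\newcommand{\cG}{\mathbf G}
\newcommand{\cH}{\mathbf H}
\newcommand{\shift}{\mathsf{\Sigma}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\HH}{H}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{subsec}[theorem]{}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
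\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title[Bass numbers in embedding codepth $3$]
{An elementary study of Bass numbers\\ in embedding codepth $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Avramov proved that the Bass numbers of a non-Gorenstein local ring $R$ of depth
$d$ and embedding codepth at most $3$ satisfy
$\mu^{d+i}_R\ge\gamma\mu^{d+i-1}_R$ for some $\gamma>1$ and all $i\ge1$, apart
from the value $i=2$ for two explicit families of rings. A short proof is given.
It shows that one can take $\gamma=1+(m+2)^{-4}$, where $m$ is the rank of the
second Koszul homology of $R$. The Bass series of these rings, and Avramov's
restrictions on their numerical invariants, are derived anew along the way.
\end{abstract}

\maketitle

\section*{Introduction}

This note is about the size of the minimal injective resolution of a commutative
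noetherian local ring $(R,\fm,k)$, as measured by the \emph{Bass numbers}
$\mu^i_R=\rank_k\Ext^i_R(k,R)$. Write $d$ for the depth of $R$ and $e$ for its
embedding dimension. When $R$ is not Gorenstein its Bass numbers are expected to
grow exponentially; see \cite{JL,CSV,Ki} for precise questions and partial answers.

For rings of \emph{embedding codepth} $e-d\le3$ the matter was settled by Avramov
\cite[4.1]{Av:coh}. If such a ring is not Gorenstein, then some real number
$\gamma>1$ satisfies
\[
\tag{1}
\mu^{d+i}_R\ge\gamma\,\mu^{d+i-1}_R\quad\text{for all}\quad i\ge1\,,
\]
except that $\mu^{d+2}_R=\mu^{d+1}_R=2$ when $\wh R$ has the form $P/(wx,wy)$ or
$P/(wx,wy,z)$ specified in Theorem \ref{thm:growth}. Our purpose is to give a
simpler proof of this theorem.

The only proof we know of is the original one, which is also the one surveyed in
\cite[\S2]{NS}. We keep its starting point: the Bass numbers of $R$ can be
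computed over the Koszul homology algebra $A$, see \cite{AFL}, and the possible
algebras $A$ were listed by Weyman \cite{We} and by Avramov, Kustin, and Miller
\cite{AKM}. These inputs are stated in Section \ref{S:background}. Each of the
three steps that follow is done differently.

The first step is to express the Bass series as a fraction,
\[
\tag{2}
\sum_{i\ge0}\mu^{d+i}_R\,t^i=\frac{f(t)}{g(t)}\,.
\]
In \cite{Av:coh} this takes a collection of change-of-rings formulas and, for one
class, an exact sequence built by hand. In Section \ref{S:series} every $A$ is
written as a trivial extension of a very small algebra, and all the series come
from one proposition, proved in Appendix \ref{S:trivial}.

The second step is to show that $\mu^{d+1}_R>\mu^d_R$ holds and to identify the
exceptional rings. The original arguments involve Golod homomorphisms, the growth
of Betti numbers over complete intersections \cite{AGP}, a mapping cone of DG
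modules, a theorem of Foxby and Roberts, and a criterion for embedded
deformations. In Section \ref{S:restrictions} we use the Leibniz rule to discard
columns from a presentation matrix, and then estimate the height of an ideal of
minors or count lengths.

The last step is to extract (1) from (2). In \cite{Av:coh} strict growth comes from
the infinite product decomposition of the Poincar\'e series of $k$, and $\gamma$
from asymptotic theorems of Avramov \cite{Av:msri} and Sun \cite{Su}. In Section
\ref{S:growth} we observe that (2), written in terms of the differences
$\Delta_i=\mu^{d+i}_R-\mu^{d+i-1}_R$, is a recurrence with non-negative
coefficients. In every class it gives
\[
\tag{3}
\Delta_i\ge\Delta_{i-2}+\Delta_{i-3}\quad\text{for}\quad i\ge3\,.
\]
From here (1) follows in a few lines, with an explicit value of $\gamma$.

\section{Background}
\label{S:background}

Throughout, $(R,\fm,k)$ is a local ring of embedding dimension $e$ and depth $d$.
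We set $c=e-d$ and $h=\dim R-d$, and write
\[
I_R(t)=\sum_{i\ge0}\mu^i_R\,t^i
\quad\text{and}\quad
P^R_k(t)=\sum_{i\ge0}\rank_k\Tor^R_i(k,k)\,t^i\,.
\]
Complete intersections are Gorenstein, so they have $I_R(t)=t^d$, and Tate
\cite{Ta} showed that they have $P^R_k(t)=(1+t)^e/(1-t^2)^c$. From now on we assume
that \emph{$c\le3$ and $R$ is not complete intersection}.

\begin{subsec}
\label{notation}
Fix an isomorphism $\wh R\cong P/I$, where $(P,\fp,k)$ is a regular local ring of
dimension $e$; thus $I\subseteq\fp^2$ and $\height I=c-h$. The minimal free
resolution $F$ of $P/I$ over $P$ has length $c\in\{2,3\}$. By \cite[1.3]{BE} it has
a structure of graded-commutative DG algebra, in which elements of odd degree
square to zero. Set $A=F\otimes_Pk$. In the notation of \cite{Av:coh}, put
\begin{alignat*}{3}
l&=\rank_kA_1-1\,,\qquad& m&=\rank_kA_2\,,& n&=\rank_kA_3\,,\\
p&=\rank_kA_1^2\,,& q&=\rank_kA_1A_2\,,\qquad&
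r&=\rank_k\big(A_2\to\Hom_k(A_1,A_3)\big)\,,
\end{alignat*}
where the last map is given by multiplication. Assmus \cite{As} proved that
$A_2=A_1^2$ holds only for complete intersections; see \cite[2.3.11]{BH}. This
fact and a count of ranks in $F$ give
\begin{equation}
\label{eq:m}
m=l+n>p\,.
\end{equation}
The ring $R$ is Gorenstein precisely when $h=0$ and $\rank_kA_c=1$.
\end{subsec}

\begin{subsec}
\label{two}
Suppose $x_1,x_2\in\fp$ minimally generate an ideal and do not form a regular
sequence. Extracting their greatest common divisor in the factorial ring $P$, we
get $x_1=wx$ and $x_2=wy$, where $0\ne w\in\fp$ and $x,y$ is a regular sequence.
The ring $P/(wx,wy)$ has a minimal resolution $0\to P\to P^2\to P\to0$, so it has
depth $e-2$ and dimension $e-1$.

As $I$ is not principal, we have $l\ge1$. By the preceding paragraph, $l=1$ implies
$I=(wx,wy)$ and $c=2$. In particular, $c=3$ implies $l\ge2$.
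\end{subsec}

\begin{subsec}
\label{classes}
When $c=2$ the Hilbert--Burch Theorem yields $A_+^2=0$, see \cite[2.1.2]{Av:ifr},
and $R$ is said to be of class $\cS$.

When $c=3$, by \cite[2.1]{AKM} there are bases $a_1,\dots,a_{l+1}$ of $A_1$,
$b_1,\dots,b_m$ of $A_2$, and $s_1,\dots,s_n$ of $A_3$ whose non-zero products are,
up to graded-commutativity, those in one row of the next table; see also
\cite[2.1]{CVW}. We write $a$ for $a_{l+1}$.
\[
\begin{array}{l||l|l}
\text{Class}&\text{Products}&(p,q,r)\\ \hline\hline
\cT& a_1a_2=b_3,\quad a_2a_3=b_1,\quad a_3a_1=b_2&(3,0,0)\\
\cB& a_1a_2=b_3,\quad a_1b_1=a_2b_2=s_1&(1,1,2)\\
\cG(r),\ r\ge2& a_ib_i=s_1\ \ (1\le i\le r)&(0,1,r)\\
\cH(p,q)& aa_i=b_i\ \ (1\le i\le p),\quad ab_{p+j}=s_j\ \ (1\le j\le q)&(p,q,q)
\end{array}
\]
The table shows that $m\ge p+q$ always holds, and that $l\ge p$ and $n\ge q$ hold
in $\cH(p,q)$.
\end{subsec}

\begin{subsec}
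\label{reduction}
For a finite graded module $X$ over a graded algebra such as $A$, set
\[
P^A_X(t)=\sum_{i,j}\rank_k\Tor^A_i(X,k)_j\,t^{i+j}
\quad\text{and}\quad
H_X(t)=\sum_j\rank_kX_j\,t^j\,.
\]
We write $X^*=\Hom_k(X,k)$, and $\shift^jX$ for the shift with
$(\shift^jX)_i=X_{i-j}$.

Let $K$ and $L$ be the Koszul complexes on minimal generating sets of $\fm$ and
$\fp$. One has $P^R_k(t)=(1+t)^eP^K_k(t)$ by \cite[3.2]{Av:small}, and
$I_R(t)=t^eI_K(t)$ by \cite[4.1]{AFL}; the latter is adjunction, applied to
$\Hom_R(K,R)\cong\shift^{-e}K$. The maps
\[
K\longrightarrow\wh R\otimes_PL\longleftarrow F\otimes_PL\longrightarrow A
\]
are quasi-isomorphisms of DG algebras, and $\Ext_A(k,A)$ is the $k$-dual of
$\Tor^A(A^*,k)$. Therefore
\begin{equation}
\label{eq:reduction}
P^R_k(t)=(1+t)^eP^A_k(t)\quad\text{and}\quad I_R(t)=t^eP^A_{A^*}(t)\,.
\end{equation}
\end{subsec}

\begin{subsec}
\label{minors}
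Let $N$ be a non-zero $P$-module presented by $i$ generators and $j\ge i$
relations. Its support is defined by the $i\times i$ minors of the presentation
matrix, so it contains a prime ideal of height at most $j-i+1$. This is the
classical bound of Macaulay, Eagon, and Northcott \cite[Theorem 3]{EN}. We need it
only for $j=i$ and $j=i+1$.
\end{subsec}

\section{Bass series}
\label{S:series}

This section contains the computation of the series in \eqref{eq:reduction}.

\begin{theorem}
\label{thm:series}
Set $\tau=1$ if $R$ is of class $\cT$, and $\tau=0$ otherwise. One has
\[
P^R_k(t)=\frac{(1+t)^{e-1}}{g(t)}\quad\text{and}\quad
I_R(t)=t^d\,\frac{f(t)}{g(t)}\,,
\]
where $g(t)=1-t-lt^2-(n-p)t^3+qt^4-\tau t^5$ and $f(t)$ is as follows:
\[
\begin{array}{l||l}
\text{\rm Class}&f(t)\\ \hline\hline
\cS& l+t-t^2\\
\cT& n+lt-2t^2-t^3+t^4\\
\cB& n+(l-2)t-t^2+t^4\\
\cG(r)& n+(l-r)t-(r-1)t^2-t^3+t^4\\
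\cH(0,0)& n+lt+t^2-t^3\\
\cH(p,q),\ p+q\ge1& n+(l-q)t-pt^2-t^3+t^4
\end{array}
\]
\end{theorem}

\begin{remark}
This is \cite[2.1]{Av:coh}. The Poincar\'e series go back to \cite{Av:msri}, and
the Bass series of the Golod classes $\cS$ and $\cH(0,0)$ are covered by \cite{AL}.
\end{remark}

\begin{proof}[Proof of Theorem \emph{\ref{thm:series}}]
In each class we name a subalgebra $C$ and a $C$-submodule $V$ of $A$, both spanned
by elements of the basis in \ref{classes}. We let $W$ be the span of the remaining
basis elements. The multiplication table shows that $A=C\ltimes(V\oplus W)$ and
$C_+W=0$.

For a $C$-module $X$ put $[X]=P^C_X(t)/P^C_k(t)$, so that $[W]=H_W(t)$ and
$[W^*]=H_W(t^{-1})$. In every class either part (2) or part (3) of Proposition
\ref{prop:trivial} applies; set $\varepsilon=-t$ or $\varepsilon=1$ accordingly, and
\[
U=[C]-t[V]\quad\text{and}\quad U'=t^3\big([V^*]+\varepsilon[C^*]\big)\,.
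\]
By that proposition and \eqref{eq:reduction}, the theorem amounts to the identities
\begin{equation}
\label{eq:check}
U-tH_W(t)=(1+t)g(t)\quad\text{and}\quad
U'+t^3H_W(t^{-1})=t^{3-c}(1+t)f(t)\,.
\end{equation}
The algebras $D_j$ and $E$, the module $\ov E$, and the required values of $[X]$
are given in Example \ref{ex:small}.

\smallskip\noindent
\emph{Classes $\cS$ and $\cH(0,0)$.} Take $C=k$ and $V=0$. As $W$ contains a shift
of $k=C^*$, we have $\varepsilon=-t$, and
\[
U=1\,,\qquad U'=-t^4\,,\qquad H_W(t)=(l+1)t+mt^2+nt^3\,.
\]

\smallskip\noindent
\emph{Class $\cH(p,q)$ with $p+q\ge1$.} Let $C\cong D_1$ be generated by $a$, and
let $V$ be the free $C$-module on $a_1,\dots,a_p,b_{p+1},\dots,b_{p+q}$. As
$C\cong\shift C^*$, we have $\varepsilon=-t$, and
\begin{gather*}
U=(1-t^2)(1-pt^2-qt^3)\,,\qquad U'=(1-t^2)(q+pt-t^3)\,,\\
H_W(t)=(l-p)t+(m-p-q)t^2+(n-q)t^3\,.
\end{gather*}

\smallskip\noindent
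\emph{Class $\cG(r)$.} Let $C\cong D_r$ be generated by $a_1,\dots,a_r$, and let
$V\cong\shift^3C^*$ be spanned by $b_1,\dots,b_r,s_1$. Again $\varepsilon=-t$, and
\begin{gather*}
U=U'=[C]-t^4[C^*]=1-rt^2-rt^3+t^5\,,\\
H_W(t)=(l+1-r)t+(m-r)t^2+(n-1)t^3\,.
\end{gather*}

\smallskip\noindent
\emph{Class $\cB$.} Let $C\cong E$ be generated by $a_1,a_2$, and let
$V\cong\shift E_+$ be spanned by $b_1,b_2,s_1$. Here $C_2(V\oplus W)=0$, so
$\varepsilon=1$. Since $V^*\cong\shift^{-3}\ov E$, we get
\begin{gather*}
U=[E]-t^2[E_+]=1-2t^2-2t^3+t^4+t^5\,,\\
U'=[\ov E]+t[E]=1+t-2t^2-t^3+t^4+t^5\,,\\
H_W(t)=(l-1)t+(m-3)t^2+(n-1)t^3\,.
\end{gather*}

\smallskip\noindent
\emph{Class $\cT$.} Take the same $C$, and let $V\cong\shift\ov E$ be spanned by
$a_3,b_1,b_2$. As before $\varepsilon=1$. Since $V^*\cong\shift^{-3}E_+$, we get
\begin{gather*}
U=[E]-t^2[\ov E]=1-3t^2+3t^4-t^5-t^6\,,\qquad
U'=[E_+]+t[E]=3t-3t^3+t^5\,,\\
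H_W(t)=(l-2)t+(m-3)t^2+nt^3\,.
\end{gather*}

In each class, substituting these polynomials and $m=l+n$ verifies \eqref{eq:check}.
\end{proof}

\section{Numerical restrictions}
\label{S:restrictions}

The inequalities below are those of \cite[3.1]{Av:coh}. The proof of the growth
theorem uses only the two lemmas of this section. The other inequalities are
included because they take little additional work.

\begin{theorem}
\label{thm:restrictions}
Assume that $R$ is not Gorenstein. If $c=2$, then $h\le1$ and $l\ge2-h$. If $c=3$,
then the following hold.
\begin{enumerate}[\quad\rm(1)]
\item $h\le2$, and equality is possible only in $\cH(0,0)$.
\item $l\ge\max\{2,\,3-h,\,r+1\}$ and $n\ge\max\{1,\,2-h,\,p-1\}$.
\item $l\ge4-h$ in $\cB$ and $\cG(r)$, while $l\ge p$ and $n\ge q$ in $\cH(p,q)$.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:series}, the next lemma says that $\mu^{d+1}_R>\mu^d_R$. The
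idea of letting $F$ act on its $P$-dual comes from \cite[\S3]{Av:coh}; we need
only one identity from that action.

\begin{lemma}
\label{lem:first}
If $c=3$ and $R$ is not Gorenstein, then $l\ge r+1$.
\end{lemma}

\begin{proof}
In class $\cT$ we have $r=0$ and $l\ge2$. For the other classes, assume to the
contrary that $l\le r$; that is, $m-r\le n$.

Write $(-)^\vee=\Hom_P(-,P)$ and $\omega=\Coker(\dd_3^\vee)=\Ext^3_P(P/I,P)$. This
module is minimally generated by $n\ge1$ elements. Since $P$ is regular,
\begin{equation}
\label{eq:support}
\omega_\fq=0\quad\text{for every prime ideal $\fq$ with $\height\fq\le2$}\,.
\end{equation}

For $\varphi\in F_3^\vee$ and $u\in F_1$, define $\varphi_u\in F_2^\vee$ by
$\varphi_u(v)=\varphi(uv)$. Each $s\in F_3$ satisfies $us=0$, so the Leibniz rule
gives $u\dd(s)=\dd(u)s$. This means that
\[
\dd_3^\vee(\varphi_u)=\dd(u)\varphi\,.
\]
Suppose that the residues of some family of forms $\varphi_u$ span a subspace of
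rank $r$ in $A_2^*$. By Nakayama's Lemma, this family and $n$ further elements
generate $F_2^\vee$. Thus $\omega$ is obtained from the cokernel $N$ of an
$n\times n$ matrix by factoring out the corresponding elements $\dd(u)\varphi$.

\smallskip\noindent
\emph{Class $\cH(p,q)$.} Fix $u$ lifting $a$, and let $\varphi$ vary. The residues
span the forms dual to $b_{p+1},\dots,b_{p+q}$, and $q=r$, so $\omega=N/\dd(u)N$.
The support of $\omega$ is then defined by two elements, namely $\dd(u)$ and a
determinant. By Krull's Principal Ideal Theorem this contradicts
\eqref{eq:support}.

\smallskip\noindent
\emph{Classes $\cB$ and $\cG(r)$.} Fix $\varphi$ lifting the form dual to $s_1$,
and let $u$ vary. The residues span the forms dual to $b_1,\dots,b_r$, so
$\omega=N/I\varphi$. If $n\ge2$, then $\omega/P\varphi=N/P\varphi$ is a non-zero
module with $n-1$ generators and $n$ relations. By \ref{minors}, this contradicts
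\eqref{eq:support}.

If $n=1$, then $\omega\cong P/(I+yP)$ for some $y\in\fp$, so \eqref{eq:support}
forces $\height I\ge2$. As $R$ is not Gorenstein we have $h\ne0$, so $I$ has height
$2$. Choose a prime $\fq\supseteq I$ of height $2$ and set
$\ov F=F\otimes_Pk(\fq)$. The module $(P/I)_\fq$ has projective dimension $2$, so
$\HH_3(\ov F)=0\ne\HH_2(\ov F)$. Consequently, $\ov F_3$ contains no non-zero cycle,
and the space $Z$ of cycles in $\ov F_2$ has rank at least $n+1=2$. Because
$I\subseteq\fq$, all elements of $\ov F_1$ are cycles, and hence $\ov F_1Z=0$.

It follows that the multiplication map $F_2\to\Hom_P(F_1,F_3)$ has rank at most
$m-2$ modulo $\fq$, and so also modulo $\fp$. We get $r\le m-2=l-1$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:H}
If $R$ is of class $\cH(p,q)$, then $n\ge p-1$.

If, in addition, $n=1$ and $p=l$, then $I=(wx,wy,z)$, where $0\ne w\in\fp$, the
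sequence $x,y$ is regular, and $z\in\fp^2$ is regular on $P/(wx,wy)$.
\end{lemma}

\begin{proof}
Lift $a,a_1,\dots,a_l$ to a basis $u_0,u_1,\dots,u_l$ of $F_1$, and set
$z=\dd(u_0)$ and $x_i=\dd(u_i)$. The products $u_0u_1,\dots,u_0u_p$ form part of a
basis of $F_2$, and $\dd(u_0u_i)=zu_i-x_iu_0$. Hence
$I/zP\cong F_1/(Pu_0+\dd F_2)$ is presented over $P/zP$ by $l$ generators and $m-p$
relations. It is also a submodule of $P/zP$. Comparing lengths at a minimal prime
of $zP$ gives $l-(m-p)\le1$; that is, $n\ge p-1$.

Now let $n=1$ and $p=l$. Then $2\le l=p\le2$, so $F_2$ has a basis
$u_0u_1,u_0u_2,v$. Write
\[
u_1u_2=\alpha v+\alpha_1u_0u_1+\alpha_2u_0u_2\,.
\]
Replace $u_1$ by $u_1-\alpha_2u_0$ and $u_2$ by $u_2+\alpha_1u_0$, and change $x_1$
and $x_2$ accordingly. The products $u_0u_i$ are unaffected, and now
$u_1u_2=\alpha v$. Applying $\dd$, we get
\[
x_1u_2-x_2u_1=\alpha\dd(v)\,.
\]
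Thus $\alpha\ne0$, and the $u_0$-coordinate of $\dd(v)$ is zero. The
$u_0$-coordinate of every element of $\dd F_2$ therefore lies in $(x_1,x_2)$. This
says that $z$ is regular on $P/(x_1,x_2)$. As $R$ is not complete intersection,
$x_1,x_2$ is not a regular sequence, and \ref{two} applies.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:restrictions}}]
Krull's theorem gives $l+1>\height I=c-h\ge1$, the first inequality being strict
because $R$ is not complete intersection. If $\height I=1$, then $R$ is Golod by
\cite[5.2.5]{Av:ifr}, so $A_+^2=0$. When $c=3$, the equalities $h=0$ and $n=1$
would make $R$ Gorenstein, so $n\ge2-h$. In view of \ref{two}, \ref{classes}, and
the two lemmas, only two configurations remain to be excluded.

The first is class $\cT$ with $n=1$. Then $\height I=2$, and $l\ge3$ by
\eqref{eq:m}. Lift $a_1,a_2,a_3$ to $u_1,u_2,u_3\in F_1$ and set $x_i=\dd(u_i)$. By
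prime avoidance we may alter $u_2$ by an element of $\fp F_1$ so that $x_1,x_2$ is
a regular sequence. The three products $u_iu_j$ form part of a basis of $F_2$, so
the non-zero module $I/(x_1,x_2,x_3)$ has $l-2$ generators and $m-3=l-2$ relations.
It is annihilated by $x_1$ and $x_2$, which contradicts \ref{minors}.

The second is class $\cB$ or $\cG(r)$ with $h=0$ and $l=3$. Then $I$ has height $3$
and four generators. The first Koszul homology module of these generators is
$\dd F_2/\dd(F_1F_1)$, which is minimally generated by $m-p$ elements. By
\cite[1.6.16]{BH} it is isomorphic to $\Ext^3_P(P/I,P)$, so $m-p=n$. This gives
$p=3$, whereas $p\le1$ in these classes.
\end{proof}

\section{Bass numbers}
\label{S:growth}

We come to the main result, which is \cite[4.1]{Av:coh} with an explicit constant.

\begin{theorem}
\label{thm:growth}
Let $R$ be a local ring with $e-d\le3$ that is not Gorenstein. For
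$\gamma=1+(m+2)^{-4}$ one has
\begin{equation}
\label{eq:growth}
\mu^{d+i}_R\ge\gamma\,\mu^{d+i-1}_R\quad\text{for all}\quad i\ge1\,,
\end{equation}
unless $i=2$ and there is an isomorphism
\begin{equation}
\label{eq:exceptions}
\wh R\cong P/(wx,wy)\quad\text{or}\quad\wh R\cong P/(wx,wy,z)\,,
\end{equation}
with $(P,\fp,k)$ regular of dimension $e$, a $P$-regular element $w$, a $P$-regular
sequence $x,y$, and a $P/(wx,wy)$-regular element $z\in\fp^2$.

The rings in \eqref{eq:exceptions} have $\mu^{d+2}_R=\mu^{d+1}_R=2$. They are not
Cohen--Macaulay, so for Cohen--Macaulay rings \eqref{eq:growth} holds without
exception.
\end{theorem}

\begin{remark}
Strict growth for Golod rings, with the corresponding exception, is due to
Christensen, Striuli, and Veliche \cite[2.4]{CSV}. For Cohen--Macaulay rings the
inequality $\mu^{d+1}_R>\mu^d_R$ was proved by Jorgensen and Leuschke \cite{JL} in
codimension $2$. Kimura \cite{Ki} recently proved it in any codimension when $R$ is
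generically Gorenstein. These results are not used here. Reading growth directly
from a recurrence is how class $\cS$ is treated in \cite{Av:coh}; the next lemma
does so in all classes at once.
\end{remark}

For the rest of the section $R$ is as in the theorem. Set $\mu_i=\mu^{d+i}_R$ and
$\Delta_i=\mu_i-\mu_{i-1}$, noting that both vanish for $i<0$.

\begin{lemma}
\label{lem:differences}
One has $\Delta_i\ge1$ for all $i\ge0$, unless $i=2$ and $R$ satisfies
\eqref{eq:exceptions}; in that case $\mu_1=\mu_2=2$ and $R$ is not
Cohen--Macaulay. Moreover,
\begin{equation}
\label{eq:padovan}
\Delta_i\ge\Delta_{i-2}+\Delta_{i-3}\quad\text{for}\quad i\ge3\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $f_i$ be the coefficient of $t^i$ in $f(t)$. Theorem \ref{thm:series} gives, for
$i\ge0$,
\begin{align}
\label{eq:rec1}
\Delta_i&=f_i+l\mu_{i-2}+(n-p)\mu_{i-3}-q\mu_{i-4}+\tau\mu_{i-5}\\
\label{eq:rec2}
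&=f_i+l\Delta_{i-2}+(m-p)\Delta_{i-3}+(m-p-q)\mu_{i-4}+\tau\mu_{i-5}\,.
\end{align}
By \ref{notation}, \ref{two}, and \ref{classes}, we have $l\ge1$, $m-p\ge1$, and
$m-p-q\ge0$.

In class $\cS$ we get $\Delta_0=l$, $\Delta_1=1$, and $\Delta_2=l^2-1$. Thus
$\Delta_2\ge1$ unless $l=1$. In that case $\Delta_2=0$, and $I=(wx,wy)$ by
\ref{two}.

When $c=3$ we get $\Delta_0=n\ge1$, and $\Delta_1=l-r\ge1$ by Lemma
\ref{lem:first}. The number $\Delta_2=ln+f_2$ is estimated as follows.
\begin{itemize}
\item In $\cB$, $\cG(r)$, and $\cH(0,0)$ it equals $ln+1-r\ge l+1-r>0$.
\item In $\cT$ it equals $ln-2\ge(l+n-1)-2=m-3>0$, by \eqref{eq:m}.
\item In $\cH(p,q)$ with $p+q\ge1$ it equals $ln-p\ge l-p\ge0$. It vanishes only if
$n=1$ and $p=l$, and then $I=(wx,wy,z)$ by Lemma \ref{lem:H}.
\end{itemize}

Conversely, by \ref{two} the ring $P/(wx,wy)$ is of class $\cS$ with $l=1$ and is
not Cohen--Macaulay. Its numbers $\mu_0,\mu_1,\mu_2$ are therefore $1,2,2$. Neither
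completion nor reduction modulo a regular element changes the sequence $(\mu_i)$ or
the number $h$. This proves the assertions about the rings in
\eqref{eq:exceptions}.

For $i\ge3$ we have $f_i\ge0$, except that $f_3$ may equal $-1$ when $c=3$. In that
case $l\ge2$, so $f_3+l\Delta_1\ge\Delta_1$. Hence \eqref{eq:rec2} and induction
give $\Delta_i\ge\Delta_{i-2}+\Delta_{i-3}\ge0$ for all $i\ge3$. In particular,
$\Delta_3$ and $\Delta_4$ are at least $\Delta_1\ge1$, and then
$\Delta_i\ge\Delta_{i-2}\ge1$ for $i\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:growth}}]
Set $\kappa=m+2$. By Lemma \ref{lem:differences}, it remains to show that
$\mu_{i-1}\le\kappa^4\Delta_i$ holds whenever $i\ge1$ and $\Delta_i\ge1$.

First we bound the growth from above. We have $\mu_0=f_0\le\kappa$ and
$\mu_1=\mu_0+f_1\le(1+l)\mu_0$. The sequence $(\mu_i)$ is non-decreasing, and
$f_i\le1$ for $2\le i\le4$, while $f_i=0$ for $i\ge5$. Thus
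$f_i+\tau\mu_{i-5}\le\mu_{i-1}$ for $i\ge2$, and \eqref{eq:rec1} gives
$\Delta_i\le(l+n+1)\mu_{i-1}$. Altogether,
\[
\mu_i\le\kappa\mu_{i-1}\quad\text{for all}\quad i\ge1\,.
\]
For $1\le i\le4$ this already yields $\mu_{i-1}\le\kappa^i\le\kappa^4\Delta_i$.

Next, let $j\ge3$. Summing \eqref{eq:padovan} over $3\le i\le j$ gives
$\mu_j-\mu_2\ge\mu_{j-2}-\mu_0+\mu_{j-3}$. As $\mu_2\ge\mu_0$, we obtain
\[
\Delta_j+\Delta_{j-1}=\mu_j-\mu_{j-2}\ge\mu_{j-3}\,.
\]
For $i\ge5$, take $j=i-2$ and apply \eqref{eq:padovan} once more:
\[
\Delta_i\ge\Delta_{i-2}+\Delta_{i-3}\ge\mu_{i-5}\ge\kappa^{-4}\mu_{i-1}\,.\qedhere
\]
\end{proof}

\appendix

\section{Trivial extensions}
\label{S:trivial}

In this appendix algebras are graded-commutative, of finite rank over a field $k$,
and equal to $k$ in degree $0$ and to zero in negative degrees. Modules are graded
and finite. For a module $X$ over an algebra $C$ we set $[X]=P^C_X(t)/P^C_k(t)$.
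This is additive on direct sums, and $[\shift^jX]=t^j[X]$, $[k]=1$, and
$[C]=1/P^C_k(t)$.

\begin{subsec}
\label{les}
Let $0\to X\xrightarrow{\iota}Y\to Z\to0$ be an exact sequence of modules over an
algebra $A$. The long exact sequence of $\Tor^A(-,k)$ gives
\[
P^A_Y(t)=
\begin{cases}
P^A_Z(t)-tP^A_X(t)&\text{if $\Tor^A(\iota,k)$ is zero,}\\
P^A_Z(t)+P^A_X(t)&\text{if $\Tor^A(\iota,k)$ is injective.}
\end{cases}
\]
Note that $\Tor^A(-,k)$ vanishes on every map that factors through a shift of the
inclusion $A_+\subseteq A$.
\end{subsec}

Part (1) of the next result is the graded form of theorems of Gulliksen \cite{Gu}
and Herzog \cite{He}. Part (2) rests on the vanishing of a map in Tor. For maps out
of $k$ this device is due to Lescot \cite{Le}; see also \cite[\S2]{AI}.

\begin{proposition}
\label{prop:trivial}
Let $A=C\ltimes M$, where $M$ is a $C$-module concentrated in positive degrees.
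\begin{enumerate}[\quad\rm(1)]
\item One has $1/P^A_k(t)=[C]-t[M]$.
\item If $M$ has a submodule isomorphic to a shift of $C^*$, then
\[
P^A_{A^*}(t)/P^A_k(t)=[M^*]-t[C^*]\,.
\]
\item If $C^*\cong\shift^{-j}C$ and $C_jM=0$ for some $j$, then
\[
P^A_{A^*}(t)/P^A_k(t)=[M^*]+[C^*]\,.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
View $C$-modules as $A$-modules through the projection $A\to C$. Let $G$ be a
minimal free resolution of a module $X$ over $C$, and $G'$ one of $C$ over $A$. Let
$C$ act on $G'$ through the inclusion $C\subseteq A$. Then $G\otimes_CG'$ is a
minimal complex of free $A$-modules, and the maps
$G\otimes_CG'\to G\otimes_CC\to X$ are quasi-isomorphisms. We get an isomorphism,
natural in $X$,
\begin{equation}
\label{eq:retract}
\Tor^A(X,k)\cong\Tor^C(X,k)\otimes_k\Tor^A(C,k)\,.
\end{equation}
Comparing it with the case $X=k$ yields $P^A_X(t)=[X]\,P^A_k(t)$.

(1) Apply \ref{les} to $0\to M\to A\to C\to0$ to get
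$1=([C]-t[M])P^A_k(t)$.

For the other parts we use the dual sequence
$0\to C^*\xrightarrow{\iota}A^*\to M^*\to0$. By \ref{les}, it suffices to show that
$\Tor^A(\iota,k)$ is zero in (2) and injective in (3).

(2) By hypothesis, $C^*$ embeds in a shift of $M\subseteq A_+$. The $A$-module
$A^*$ is injective, so $\iota$ extends to the corresponding shift of $A$. Thus
$\iota$ factors through a shift of $A_+\subseteq A$, and $\Tor^A(\iota,k)=0$.

(3) The hypotheses make $C_j$ an ideal of $A$, so restriction of linear forms is an
$A$-linear map $\rho\colon A^*\to(C_j)^*$. The composite
$\rho\iota\colon C^*\to(C_j)^*$ is, up to isomorphism, a shift of the augmentation
$C\to k$. Hence $\Tor^C(\rho\iota,k)$ is injective. By \eqref{eq:retract} so is
$\Tor^A(\rho\iota,k)$, and therefore so is $\Tor^A(\iota,k)$.
\end{proof}

\begin{example}
\label{ex:small}
For $j\ge1$ set $D_j=k\ltimes\shift k^j$. Parts (1) and (2) of the proposition,
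applied with $C=k$, show that over $D_j$ one has
\[
[D_j]=1-jt^2\quad\text{and}\quad[D_j^*]=jt^{-1}-t\,.
\]

Let $E=D_1\otimes_kD_1$ be the exterior algebra on two elements of degree $1$, and
set $\ov E=E/E_2$. Then $E^*\cong\shift^{-2}E$, and this isomorphism identifies
$(\ov E)^*$ with $\shift^{-2}E_+$. The K\"unneth formula gives the first equality
below. The other two come from \ref{les}, applied to the inclusions
$E_+\subseteq E$ and $E_2\subseteq E$:
\[
[E]=(1-t^2)^2\,,\qquad
[E_+]=t^{-1}(1-[E])=2t-t^3\,,\qquad
[\ov E]=[E]+t^3\,.
\]
\end{example}

\end{document}
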